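\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ker}{\operatorname{Ker}}

\title[A short proof of convergence for the betaplane model]{The betaplane model in the energy space: a short proof of the convergence results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the viscous shallow-water equations near the equator, for small Rossby and Froude numbers. I.~Gallagher and L.~Saint-Raymond obtained by three different methods a weak, a strong and a ``hybrid'' convergence result for their weak solutions. We derive all three from one compactness argument. After describing the waves, we show that the limit system obeys the estimates of the two-dimensional Navier--Stokes equations. We then prove that the depth fluctuation carries no energy at small scales. No study of resonances, propagation of regularity or approximate solution is needed. Strong convergence follows for all times, all values of $\beta$ and all data converging in the energy norm, and the defect measure of the hybrid result is shown to vanish.
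\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the motion of a thin layer of ocean near the equator, where the Coriolis parameter is proportional to the latitude. When gravity and rotation dominate, the flow consists of a zonal geostrophic current and of fast trapped waves. The problem is to justify the equations governing the current and the envelope of the waves.

For smooth solutions of inviscid models, this problem was studied by A.~Dutrifoy and A.~Majda \cite{DM1,DM2}. A simpler approach was found by these authors and S.~Schochet \cite{DMS}; see also C.~Mullaert \cite{Mu} and, on the sphere, B.~Cheng and S.~Schochet \cite{CS}. Those works rely on uniform bounds for high derivatives, which weak solutions do not enjoy. For weak solutions of the viscous model, the only proofs we know of are those of I.~Gallagher and L.~Saint-Raymond \cite{GS} (see also the review \cite{Ga}), which follow the filtering method of S.~Schochet \cite{Sc} and E.~Grenier \cite{Gr}. The weak limit is found there by compensated compactness. Strong convergence goes through a classification of the resonances, trilinear estimates in weighted Sobolev spaces, propagation of regularity, correctors and a modulated energy inequality. It requires extra smoothness of the data, and for large data it is global in time only outside a countable set of values of $\beta$. Without extra smoothness, the limit equation of \cite{GS} contains a defect measure coming from the pressure.

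Here those steps are replaced by two observations.

$\bullet$ The quadratic term of the limit system is a time average along free waves. If Ladyzhenskaya's inequality is applied \emph{before} averaging, one finds a two-dimensional estimate, whereas the summation over modes in \cite{GS} gives a three-dimensional one. Uniqueness and the energy equality then hold in $L^2$, whatever the resonances are.

$\bullet$ At small scales the potential energy is controlled by the kinetic energy, which is small because of the viscosity. This is proved with a single test function, built on a bounded function of the depth whose product with the pressure is exactly proportional to the potential energy density.

Several ingredients are borrowed. The Hermite decomposition goes back to T.~Matsuno \cite{Mat}; see \cite{Maj} for the variables $\eta\pm u_2$. The parabolicity of the oscillating part of the limit system and the linearity of its geostrophic part are in \cite{GS}, and we give short proofs of both. For acoustic waves, the parabolicity was exploited by N.~Masmoudi \cite{Mas} and R.~Danchin \cite{Da}. Bounds on averaged operators through time means, and the cyclic identity which we use for uniqueness, appear for constant coefficient systems in the work of N.~Jiang and C.~D.~Levermore \cite{JL}. Testing the momentum equation with an inverse divergence of a function of the density is the device used by P.-L.~Lions \cite{Li2} to estimate the pressure.

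The waves are described in Section~\ref{waves} and the limit system is studied in Section~\ref{envelope}. The main result is Theorem~\ref{main} in Section~\ref{convergence}. It is compared with the statements of \cite{GS} in Remark~\ref{compare}, where we also make explicit a condition on the data which is tacit in the strong convergence proof of \cite{GS}, and which we need as well. No result of \cite{GS} is used in the proofs.

\subsection{The model and its weak solutions}
Let $\Omega=\R\times\T$, and fix $\beta>0$ and $\nu>0$. The unknowns are the depth fluctuation $\eta$ and the velocity $u$. With
\[
\rho=1+\e\eta,\qquad m=\rho u,\qquad p=\eta+\frac\e2\eta^2,\qquad u^\perp=(u_2,-u_1),
\]
the system reads
\begin{equation}\tag{$SW_\e$}
\begin{aligned}
&\partial_t\eta+\frac1\e\nabla\cdot m=0,\\
&\partial_tm+\nabla\cdot(m\otimes u)+\frac1\e\bigl(\beta x_1m^\perp+\nabla p\bigr)-\nu\Delta u=0 .
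\end{aligned}
\end{equation}
We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, and $H=L^2(\Omega)^3$. The last two components of $\Phi\in H$ are denoted by $\Phi'=(\Phi_1,\Phi_2)$.

A \emph{weak solution} is a pair $\eta\in L^\infty(\R^+;L^2)$, $u\in L^2_{loc}(\R^+;H^1)$, with $\rho\ge0$, which satisfies $(SW_\e)$ and the initial condition on $(\eta,m)$ in the sense of distributions, and for which the field $Z=(\eta,\sqrt\rho\,u)$, with initial value $Z^0$, obeys
\begin{equation}\label{energy}
\frac12\|Z(t)\|^2+\nu\int_0^t\|\nabla u\|^2dt'\le\frac12\|Z^0\|^2\quad\text{for almost all }t>0.
\end{equation}
These are the solutions considered in \cite{GS}. Their construction (see \cite{Li2}) plays no role below.

\subsection{Some classical tools}
We shall use the Sobolev and Rellich theorems, Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}$, and the following facts.

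\smallskip
(T1) For $\delta>0$, the operator $(1-\delta^2\Delta)^{-1}$ is bounded on $L^\infty(\Omega)$, and from $L^q(\Omega)$ to $W^{2,q}(\Omega)$ if $1<q<\infty$.

(T2) (\cite{DL}; see also \cite[Lemma 2.3]{Li1}.) Let $0\le\rho\in L^2_{loc}$ and $u\in L^2_{loc}(\R^+;H^1)$ satisfy $\partial_t\rho+\nabla\cdot(\rho u)=0$. If $b\in C^1([0,\infty))$ has a bounded derivative, then in the sense of distributions
\[
\partial_tb(\rho)+\nabla\cdot(b(\rho)u)=\bigl(b(\rho)-\rho b'(\rho)\bigr)\nabla\cdot u .
\]

(T3) (\cite[Chapter III, Lemma 1.2]{Te}.) Let $V\subset H\subset V^*$ be Hilbert spaces, with dense and continuous embeddings. If $\Phi\in L^2(0,T;V)$ and $\partial_t\Phi\in L^2(0,T;V^*)$, then $\Phi\in C([0,T];H)$ and $\frac d{dt}\|\Phi\|_H^2=2\langle\partial_t\Phi,\Phi\rangle_{V^*,V}$.

\section{Equatorial waves}\label{waves}

In this section we collect what is needed about the operator
\[
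L(\eta,u)=(\nabla\cdot u,\ \beta x_1u^\perp+\nabla\eta),
\]
with domain $\{\Phi\in H: L\Phi\in H\}$. We first reduce it to matrices, then derive the properties of its eigenvectors, and finally write the limit system. Fields are real valued, except when they are decomposed on eigenvectors.

\subsection{Invariant subspaces}
Let $(\psi_n)_{n\ge0}$ be the real orthonormal basis of $L^2(\R)$ made of Hermite functions, scaled so that $(-\partial_1^2+\beta^2x_1^2)\psi_n=\beta(2n+1)\psi_n$ and
\begin{equation}\label{ladder}
(\partial_1+\beta x_1)\psi_n=\sqrt{2\beta n}\,\psi_{n-1},\qquad
(\partial_1-\beta x_1)\psi_n=-\sqrt{2\beta(n+1)}\,\psi_{n+1}.
\end{equation}
For $n\ge-1$ and $k\in\mathbf Z$, let $E_{n,k}$ be the space of the fields
\begin{equation}\label{block}
(\eta,u_1,u_2)=e^{ikx_2}\Bigl(\frac{a_+\psi_{n+1}+a_-\psi_{n-1}}{\sqrt2},\ a_0\psi_n,\ \frac{a_+\psi_{n+1}-a_-\psi_{n-1}}{\sqrt2}\Bigr),
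\end{equation}
where the coefficient of a Hermite function of negative index is set to zero. The space $H$ is the orthogonal sum of the $E_{n,k}$. By \eqref{ladder}, $L$ preserves $E_{n,k}$ and acts on $(a_+,a_0,a_-)$ through the skew-Hermitian matrix
\begin{equation}\label{matrix}
\begin{pmatrix}
ik&-\sqrt{\beta(n+1)}&0\\
\sqrt{\beta(n+1)}&0&-\sqrt{\beta n}\\
0&\sqrt{\beta n}&-ik
\end{pmatrix},
\end{equation}
of which only the upper left block of size $n+2$ is kept when $n\le0$. Testing against the fields \eqref{block} shows that $L$ is the direct sum of these matrices. Hence $L$ is skew-adjoint and has an orthonormal basis of eigenvectors.

For $\lambda\in\R$ we call $\Pi_\lambda$ the orthogonal projection on $\Ker(L-i\lambda)$. It preserves each $E_{n,k}$. We call $\TT$ the algebraic sum of the $E_{n,k}$, and $K_N$ the orthogonal projection on the sum of those with $n,|k|\le N$. The elements of $\TT$ are smooth and rapidly decaying.

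\subsection{Geostrophic and oscillating modes}

\begin{Prop}\label{modes}
{\rm(i)} The kernel of $L$ consists of the fields $(\eta,0,u_2)\in H$ which do not depend on $x_2$ and satisfy $\partial_1\eta+\beta x_1u_2=0$.

{\rm(ii)} Given $\lambda\ne0$ and $k\in\mathbf Z$, there is at most one $n$ such that $\Pi_\lambda E_{n,k}\ne\{0\}$.

{\rm(iii)} If $\lambda\neq0$ and $(\eta,u)\in\Pi_\lambda\TT$, then, with $C$ depending only on $\beta$,
\begin{equation}\label{twofacts}
\|\eta\|_{H^1}\le C\|u\|_{H^1}\qquad\text{and}\qquad\operatorname{Re}\int_\T u_1\overline{u_2}\,dx_2=0\quad\text{for all }x_1 .
\end{equation}
\end{Prop}

\begin{proof}
(i) If $L(\eta,u)=0$, taking the curl of the last two components gives $u_1+x_1\nabla\cdot u=0$, so $u_1=0$. The equations then reduce to $\partial_2u_2=\partial_2\eta=0$ and $\partial_1\eta+\beta x_1u_2=0$. The converse is clear.

(ii) Any eigenvalue $i\lambda$ of $L$ on $E_{n,k}$ satisfies
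\[
\lambda^3-\bigl(k^2+\beta(2n+1)\bigr)\lambda-\beta k=0 .
\]
For $n\ge1$ this is the characteristic equation of \eqref{matrix}. For $n=0$ and $n=-1$, it follows from the characteristic equations $\lambda^2-k\lambda-\beta=0$ and $\lambda=k$. If $\lambda\ne0$, this relation determines $n$.

(iii) By (ii) and Parseval's identity in $x_2$, we may assume that $(\eta,u)$ has the form \eqref{block}. Then $\|\eta\|=\|u_2\|$ and $\|\partial_2\eta\|=\|\partial_2u_2\|$. Keeping only the components of $\partial_1u_2$ along $\psi_{n+2}$ and $\psi_{n-2}$, we get $\|\partial_1u_2\|^2\ge\frac\beta2(n-1)\|u_2\|^2$. Therefore
\[
\|\partial_1\eta\|^2\le\beta(2n+3)\|\eta\|^2\le4\|\partial_1u_2\|^2+5\beta\|u_2\|^2,
\]
which gives the inequality. Next, the first and last rows of \eqref{matrix} yield
\[
\sqrt{\beta(n+1)}\,a_0=i(k-\lambda)a_+\quad(n\ge0),\qquad \sqrt{\beta n}\,a_0=i(k+\lambda)a_-\quad(n\ge1).
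\]
So $a_0\overline{a_+}$ and $a_0\overline{a_-}$ are always purely imaginary. As the $\psi_n$ are real, the same is true of $u_1\overline{u_2}$.
\end{proof}

\subsection{Filtering and the limit system}
Let $\LL(s)=e^{-sL}=\sum_\lambda e^{-i\lambda s}\Pi_\lambda$. This group is unitary on $H$. For $\Phi\in H$, the function $s\mapsto\LL(s)\Phi$ is the uniform limit of the trigonometric polynomials $\LL(s)K_N\Phi$. In particular
\begin{equation}\label{orbit}
\text{the orbit }\{\LL(s)\Phi: s\in\R\}\text{ is relatively compact in }H .
\end{equation}
The limit system of \cite{GS} is
\begin{equation}\tag{$SW_0$}
\partial_t\Phi+Q_L(\Phi,\Phi)-\nu\Delta'_L\Phi=0,\qquad\Phi_{|t=0}=\Phi^0,
\end{equation}
where
\[
Q_L(\Phi,\Phi)=\sum_{\lambda=\mu+\tilde\mu}\Pi_\lambda Q(\Pi_\mu\Phi,\Pi_{\tilde\mu}\Phi),\qquad\Delta'_L=\sum_\lambda\Pi_\lambda\Delta'\Pi_\lambda .
\]
Here $Q$ is symmetric and bilinear, and for $U=(\eta,u)$ one has $Q(U,U)=(\nabla\cdot(\eta u),u\cdot\nabla u)$ and $\Delta'U=(0,\Delta u)$.

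\section{The envelope equations}\label{envelope}

We show in this section that $(SW_0)$ has the functional structure of the two-dimensional Navier--Stokes equations. The energy space is introduced first. We then estimate the quadratic term, and deduce uniqueness.

\subsection{The energy space}
Let us set
\[
D(\Phi,W)=\sum_\lambda\bigl(\nabla(\Pi_\lambda\Phi)'\,\big|\,\nabla(\Pi_\lambda W)'\bigr),\qquad D(\Phi)=D(\Phi,\Phi),
\]
so that $D(\Phi,W)=-(\Delta_L'\Phi|W)$ on $\TT$. We call $V$ the Hilbert space of those $\Phi\in H$ for which $\|\Phi\|_V^2=\|\Phi\|^2+D(\Phi)$ is finite.

\begin{Lem}\label{density}
The space $\TT$ is dense in $V$, and $\TT\cap\Ker L$ is dense in $V\cap\Ker L$.
\end{Lem}

\begin{proof}
An element of $V$ may be truncated to finitely many $\lambda$ and finitely many Fourier modes in $x_2$. By Proposition~\ref{modes}(ii) its oscillating part then lies in $\TT$. It remains to approximate $\Phi=(\eta,0,u_2)\in\Ker L$, with $u_2\in H^1(\R)$.

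Let $\theta_\ell=\theta(x_1/\ell)$, where $\theta\in C_c^\infty(\R)$ equals $1$ near $0$. The field
\[
\Bigl(\theta_\ell\eta,\ 0,\ \theta_\ell u_2-\frac{\partial_1\theta_\ell}{\beta x_1}\,\eta\Bigr)
\]
belongs to $\Ker L$. It tends to $\Phi$ in $V$ as $\ell\to\infty$, because $\partial_1\eta/(\beta x_1)=-u_2$. So we may assume that $\Phi$ has compact support, and then $\int x_1u_2\,dx_1=0$. This condition is preserved if $u_2$ is convolved with an even mollifier. Defining the first component by $-\beta\int_{-\infty}^{x_1}y\,u_2(y)\,dy$, we are reduced to $\Phi\in C_c^\infty\cap\Ker L$. The Hermite coefficients of such a field decay rapidly, so $K_N\Phi\in\TT\cap\Ker L$ tends to $\Phi$ in $H^1$, hence in $V$.
\end{proof}

\subsection{The quadratic term}
We denote by $\langle f\rangle=\lim_{S\to\infty}S^{-1}\int_0^Sf(s)\,ds$ the mean in the fast time. For $\Phi\in H$ and $W\in\TT$, let
\[
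B(\Phi;W)=\Bigl\langle\int_\Omega F(\LL(s)\Phi):\nabla(\LL(s)W)'\,dx\Bigr\rangle,\qquad F(\eta,u)=u\otimes u+\frac12\eta^2\,\mathrm{Id}.
\]
The mean exists, since the integral is a uniform limit of trigonometric polynomials in $s$. For fixed $W\in\TT$, the quadratic form $B(\cdot\,;W)$ is continuous on $H$. Its polar form is written $B(\Phi,\Psi;W)$.

\begin{Prop}\label{quadratic}
For all $\Phi,W\in\TT$ the following properties hold:

{\rm(a)} $(Q_L(\Phi,\Phi)|W)=-B(\Phi;W)$;

{\rm(b)} $B(\Phi;\Phi)=0$;

{\rm(c)} $B(\Phi;W)=0$ if $W\in\Ker L$;

{\rm(d)} $|B(\Phi;W)|\le C\|\Phi\|\,\|\Phi\|_V\|W\|_V$.
\end{Prop}

\begin{proof}
Let $U=(\eta,u)=\LL(s)\Phi$ and $w=(\LL(s)W)'$. These are trigonometric polynomials in $s$, and
\[
\partial_s\eta=-\nabla\cdot u,\qquad\partial_su=-\beta x_1u^\perp-\nabla\eta .
\]

(a) By definition, $(Q_L(\Phi,\Phi)|W)=\langle(Q(U,U)|\LL(s)W)\rangle$. Now
\[
Q(U,U)-(0,\nabla\cdot F(U))=\bigl(\nabla\cdot(\eta u),\,-u\,\nabla\cdot u-\eta\nabla\eta\bigr)=(\partial_s+L)(0,\eta u).
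\]
The scalar product of the right-hand side with $\LL(s)W$ is $\partial_s(\eta u|w)$, whose mean is zero.

(b) Integrating by parts, we find
\[
\int F(U):\nabla u\,dx=\frac12\int(\eta^2-|u|^2)\,\nabla\cdot u\,dx=\frac d{ds}\int\frac12\eta|u|^2dx,
\]
and again the mean is zero.

(c) Here $w=(0,w_2(x_1))$ does not depend on $s$, and $F(U):\nabla w=u_1u_2\,\partial_1w_2$. We have
\[
\Bigl\langle\int_\T u_1u_2\,dx_2\Bigr\rangle=\sum_\lambda\operatorname{Re}\int_\T(\Pi_\lambda\Phi)_1\overline{(\Pi_\lambda\Phi)_2}\,dx_2 .
\]
The terms with $\lambda\ne0$ vanish by \eqref{twofacts}, and $(\Pi_0\Phi)_1=0$.

(d) Write $\eta=\eta_g+\tilde\eta$, where $\eta_g=\eta_g(x_1)$ is the first component of $\Pi_0\Phi$. The term $\frac12\eta_g^2\,\mathrm{Id}$ does not contribute to $B$, since $\langle\nabla\cdot w\rangle=\nabla\cdot(\Pi_0W)'=0$. The Sobolev inequality in $x_1$ gives
\[
\|\eta_g\tilde\eta\|\le C\|\eta_g\|\sup_{x_1}\|\tilde\eta(x_1,\cdot)\|_{L^2(\T)}\le C\|\eta_g\|\,\|\tilde\eta\|_{H^1}.
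\]
Applying Ladyzhenskaya's inequality to $\tilde\eta$ and $u$, we obtain for every $s$
\[
\bigl\|F(U)-\tfrac12\eta_g^2\,\mathrm{Id}\bigr\|\le C\|\Phi\|\,\|(\tilde\eta,u)\|_{H^1}.
\]
By Parseval's identity in $s$ and \eqref{twofacts},
\[
\bigl\langle\|(\tilde\eta,u)\|_{H^1}^2\bigr\rangle\le C\sum_\lambda\|(\Pi_\lambda\Phi)'\|_{H^1}^2\le C\|\Phi\|_V^2,\qquad\bigl\langle\|\nabla w\|^2\bigr\rangle=D(W).
\]
The Cauchy--Schwarz inequality in $(s,x)$ ends the proof.
\end{proof}

By (d), polarization and Lemma~\ref{density}, $B$ extends to a continuous trilinear form on $V^3$. The extension agrees with the original definition when $W\in\TT$, and it still satisfies (b), (c) and (d).

\subsection{Uniqueness and the energy equality}
In view of (a), the weak formulation of $(SW_0)$ is the following.

\begin{Def}\label{solution}
A solution of $(SW_0)$ on $[0,T]$ is a field $\Phi\in L^\infty(0,T;H)\cap L^2(0,T;V)$ such that, for all $W\in\TT$ and almost all $t$,
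\begin{equation}\label{weakform}
(\Phi(t)|W)+\nu\int_0^tD(\Phi,W)\,dt'=(\Phi^0|W)+\int_0^tB(\Phi;W)\,dt' .
\end{equation}
\end{Def}

\begin{Thm}[Uniqueness for all $\beta$]\label{unique}
For $\Phi^0\in H$ and $T>0$, the system $(SW_0)$ has at most one solution on $[0,T]$. Such a solution belongs to $C([0,T];H)$, satisfies \eqref{weakform} for all $W\in V$ and all $t$, and
\begin{equation}\label{equality}
\frac12\|\Phi(t)\|^2+\nu\int_0^tD(\Phi)\,dt'=\frac12\|\Phi^0\|^2 .
\end{equation}
\end{Thm}

\begin{proof}
We follow the argument of J.-L.~Lions and G.~Prodi \cite{LP}. By (d), the linear form $B(\Phi;\cdot)-\nu D(\Phi,\cdot)$ belongs to $L^2(0,T;V^*)$. By Lemma~\ref{density}, \eqref{weakform} extends to $W\in V$, and this form is $\partial_t\Phi$. Continuity and \eqref{equality} follow from (T3) and (b).

Let $\Psi$ be another solution and $Y=\Phi-\Psi$. Differentiating $B(Y+\tau\Psi;Y+\tau\Psi)=0$ at $\tau=0$ gives $2B(\Psi,Y;Y)=-B(Y;\Psi)$. Hence $B(\Phi;Y)-B(\Psi;Y)=-B(Y;\Psi)$, and by (T3) and (d),
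\[
\frac12\frac d{dt}\|Y\|^2+\nu D(Y)=-B(Y;\Psi)\le\nu\|Y\|_V^2+\frac C\nu\|\Psi\|_V^2\|Y\|^2 .
\]
Since $\|Y\|_V^2=\|Y\|^2+D(Y)$ and $Y(0)=0$, Gronwall's lemma gives $Y=0$.
\end{proof}

\section{Convergence results}\label{convergence}

We now come to the main theorem. A weak limit is extracted in Paragraph~\ref{weak}. It is identified in Paragraph~\ref{limit}, with the help of a small scale estimate whose proof is given in Paragraph~\ref{small}. Convergence in the energy norm is obtained in Paragraph~\ref{strong}.

\begin{Thm}[Weak, hybrid and strong convergence]\label{main}
Let $\beta>0$ and $\Phi^0=(\eta^0,u^0)\in H$. Let $(\eta_\e,u_\e)$ be weak solutions of $(SW_\e)$ whose data
\[
Z_\e^0=\bigl(\eta_\e^0,\sqrt{1+\e\eta_\e^0}\;u_\e^0\bigr)
\]
are bounded in $H$ and converge weakly to $\Phi^0$ as $\e\to0$. Set $\Phi_\e=\LL(-t/\e)(\eta_\e,u_\e)$. Then $(SW_0)$ has a unique global solution $\Phi$, and the following holds for every $T>0$.

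{\rm(i)} The family $(\eta_\e,u_\e)$ converges weakly in $L^2((0,T)\times\Omega)$ to $(\eta,u)=\Pi_0\Phi$. This is the only field in $L^\infty(\R^+;\Ker L)$, with $\nabla u\in L^2(\R^+;L^2)$, such that
\begin{equation}\label{geo}
\int(\eta\eta^*+u_2u_2^*)(t)\,dx+\nu\int_0^t\!\!\int\nabla u_2\cdot\nabla u_2^*\,dx\,dt'=\int(\eta^0\eta^*+u_2^0u_2^*)\,dx
\end{equation}
for all $(\eta^*,u^*)\in\Ker L$ with $u^*\in H^1$.

{\rm(ii)} The difference $(\eta_\e,u_\e)-\LL(t/\e)\Phi$ tends to $0$ in $L^2(0,T;L^2_{loc}(\Omega))$, and $\Phi_\e\to\Phi$ in $L^2(0,T;H^\sigma_{loc}(\Omega))$ for all $\sigma<0$.

{\rm(iii)} If $Z_\e^0\to\Phi^0$ strongly in $H$, then $\Phi_\e\to\Phi$ strongly in $L^2(0,T;L^2(\Omega))$.
\end{Thm}

\begin{Rem}\label{compare}
Theorems of \cite{GS} are numbered as in the arXiv version.

$\bullet$ Theorems 4 and 7 of \cite{GS} assume that the initial energies are bounded and that $(\eta_\e^0,u_\e^0)\to\Phi^0$ in $H$. Since $|\sqrt\rho-1|\le\e|\eta|$, this implies $Z^0_\e\rightharpoonup\Phi^0$. Thus (i) contains Theorem 4. Likewise (ii) contains Theorem 7, without extraction of a subsequence and without defect measure.

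$\bullet$ Part (iii) gives the conclusion of Theorems 5 and 6 of \cite{GS}, with no restriction on $\beta$, on the time interval or on the smoothness of $\Phi^0$. The limit is the same. Indeed the solutions of $(SW_0)$ considered there have $\nabla(\Pi_0\Phi)'$ in $L^2_tL^2_x$, and their oscillating part is square integrable in time for a norm which gives $E_{n,k}$ a weight comparable to $(2+n+k^2)^{1/2}$. By Proposition~\ref{modes}(ii) they belong to $L^2(0,T;V)$, so Theorem~\ref{unique} applies to them.

$\bullet$ In those two theorems, the convergence of the data is written
\begin{equation}\label{printed}
\|\eta_\e^0-\eta^0\|+\bigl\|\sqrt{\rho_\e^0}\,(u_\e^0-u^0)\bigr\|\to0,
\end{equation}
with bounded energies. What their proof requires is that this quantity, with $\Phi^0$ replaced by a smooth truncation $(\eta_N,u_N)$, vanish as $\e\to0$ and then $N\to\infty$. Since $\sqrt{\rho_\e^0}\,u_N\to u_N$ in $L^2$, that requirement is exactly the assumption of (iii). Under \eqref{printed} it amounts to $\e\int\eta_\e^0|u^0|^2dx\to0$. This condition is tacit in \cite{GS}; it is automatic if $u^0\in L^4$, or if the initial depths are uniformly bounded. If \eqref{printed} holds without it, then neither the proof of \cite{GS} nor (iii) applies. For such data we prove (i) and (ii), that is, strong convergence only locally in $x_1$.
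\end{Rem}

By Theorem~\ref{unique}, it is enough to show that every sequence $\e\to0$ has a subsequence along which the conclusions hold. We fix such a sequence, and write $L^rX$ for $L^r(0,T;X(\Omega))$.

\subsection{Weak compactness of the filtered solutions}\label{weak}
By \eqref{energy}, $Z_\e$ is bounded in $L^\infty(\R^+;H)$ and $\nabla u_\e$ in $L^2(\R^+;L^2)$. Moreover
\[
\|u_\e\|^2\le\|\sqrt{\rho_\e}\,u_\e\|^2+\e\|\eta_\e\|\,\|u_\e\|_{L^4}^2\le C+C\e\|u_\e\|_{H^1}^2 .
\]
So, for small $\e$, $u_\e$ is bounded in $L^2H^1$, hence in $L^2L^q$ for $2\le q<\infty$. From $|\sqrt\rho-1|\le\min(\e|\eta|,\sqrt{\e|\eta|})$ we get
\begin{equation}\label{close}
\|(\eta_\e,m_\e)-Z_\e\|_{L^\infty L^1}\le C\e,\qquad\|(\eta_\e,u_\e)-Z_\e\|_{L^2L^2}\le C\sqrt\e ,
\end{equation}
and the first bound also holds for the data.

The system can be written
\[
\Bigl(\partial_t+\frac1\e L\Bigr)(\eta_\e,m_\e)=\bigl(0,\ \nu\Delta u_\e-\nabla\cdot F(Z_\e)\bigr).
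\]
Let $W\in\TT$ and $w_\e=(\LL(t/\e)W)'$. We test the system with $\LL(t/\e)W$, which is allowed by its rapid decay. The singular terms cancel, and $\Psi_\e=\LL(-t/\e)Z_\e$ satisfies, for almost all $t$,
\begin{equation}\label{tested}
(\Psi_\e(t)|W)=(Z_\e^0|W)+\int_0^t\!\!\int\bigl(F(Z_\e)-\nu\nabla u_\e\bigr):\nabla w_\e\,dx\,dt'+O(\e).
\end{equation}
The integral is equicontinuous in $t$, and $\TT$ has a countable basis. By Ascoli's theorem and a diagonal extraction, there is $\Phi\in L^\infty(\R^+;H)$ such that
\begin{equation}\label{pointwise}
\Psi_\e(t)\rightharpoonup\Phi(t)\quad\text{in $H$, for almost all }t>0 .
\end{equation}
Let us define the remainder
\[
R_\e=Z_\e-\LL(t/\e)\Phi .
\]
For $X\in H$ we have $(R_\e|X)=(\Psi_\e-\Phi\,|\,\LL(-t/\e)X)$. Weak convergence is uniform on compact sets of test vectors, so \eqref{orbit} gives
\begin{equation}\label{Rweak}
R_\e(t)\rightharpoonup0\quad\text{in $H$, for almost all }t>0 .
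\end{equation}

It follows that, for every $\lambda$,
\begin{equation}\label{modewise}
e^{i\lambda t/\e}(\eta_\e,u_\e)\rightharpoonup\Pi_\lambda\Phi\quad\text{and}\quad e^{i\lambda t/\e}\nabla u_\e\rightharpoonup\nabla(\Pi_\lambda\Phi)'\quad\text{in }L^2L^2 .
\end{equation}
Indeed, by \eqref{close} and \eqref{Rweak} we may replace $(\eta_\e,u_\e)$ by $\LL(t/\e)\Phi$ in the first limit. We then approximate $\Phi$ by $K_N\Phi$ and apply the Riemann--Lebesgue lemma. The second limit follows from the first, since $\nabla u_\e$ is bounded in $L^2L^2$.

Finally, let $\Lambda$ be a finite subset of $\R$. Expanding the square, and using \eqref{modewise} and the Riemann--Lebesgue lemma, we find
\[
0\le\int_0^t\Bigl\|\nabla u_\e-\sum_{\lambda\in\Lambda}e^{-i\lambda t'/\e}\nabla(\Pi_\lambda\Phi)'\Bigr\|^2dt'
=\int_0^t\Bigl(\|\nabla u_\e\|^2-\sum_{\lambda\in\Lambda}\|\nabla(\Pi_\lambda\Phi)'\|^2\Bigr)dt'+o(1).
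\]
Therefore $\Phi\in L^2(0,T;V)$ and, for all $t$,
\begin{equation}\label{lsc}
\int_0^tD(\Phi)\,dt'\le\liminf_{\e\to0}\int_0^t\|\nabla u_\e\|^2dt' .
\end{equation}

\subsection{Identification of the limit}\label{limit}
The nonlinear term will be handled by the next proposition, in which $J_\delta=(1-\delta^2\Delta)^{-1}$.

\begin{Prop}\label{smallscales}
For each $\chi\in C_c^\infty((0,T)\times\Omega)$ there is a constant $C$ such that, for $0<\delta\le1$,
\[
\limsup_{\e\to0}\|(1-J_\delta)(\chi Z_\e)\|_{L^2L^2}^2\le C\delta .
\]
\end{Prop}

We admit it until Paragraph~\ref{small}, and write
\[
\chi R_\e=J_\delta(\chi R_\e)+(1-J_\delta)(\chi Z_\e)-(1-J_\delta)\bigl(\chi\LL(t/\e)\Phi\bigr).
\]
For fixed $\delta$ and $t$, the map $f\mapsto J_\delta(\chi(t)f)$ is compact on $L^2$. So the first term tends to $0$ in $L^2L^2$ with $\e$, by \eqref{Rweak} and dominated convergence. The third term tends to $0$ with $\delta$, uniformly in $\e$, by \eqref{orbit} and dominated convergence. The second one is controlled by the proposition. Hence $\chi R_\e\to0$ in $L^2L^2$. As $R_\e$ is bounded in $L^\infty L^2$, we conclude that
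\begin{equation}\label{Rstrong}
R_\e\to0\quad\text{in }L^2(0,T;L^2_{loc}(\Omega)).
\end{equation}

We can now pass to the limit in \eqref{tested}. By \eqref{modewise},
\[
\int_0^t\!\!\int\nabla u_\e:\nabla w_\e\,dx\,dt'\to\int_0^tD(\Phi,W)\,dt' .
\]
The field $\nabla w_\e$ is bounded and tends to $0$ as $|x_1|\to\infty$, uniformly in $t$ and $\e$. So \eqref{Rstrong} allows us to replace $F(Z_\e)$ by $F(\LL(t'/\e)\Phi)$. Then
\[
\int_0^t\!\!\int F\bigl(\LL(t'/\e)\Phi(t')\bigr):\nabla w_\e\,dx\,dt'\to\int_0^tB(\Phi;W)\,dt' .
\]
For $K_N\Phi$ in place of $\Phi$, this is the Riemann--Lebesgue lemma applied to a finite sum. The truncation changes each side by at most $C\int_0^t\|\Phi-K_N\Phi\|\,dt'$, uniformly in $\e$, so the limit holds for $\Phi$.

Thus $\Phi$ satisfies \eqref{weakform}, and it is the global solution of $(SW_0)$. The first statement of (ii) follows from \eqref{close} and \eqref{Rstrong}. The second follows from \eqref{close}, \eqref{pointwise}, Rellich's theorem and dominated convergence.

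The convergence in (i) is \eqref{modewise} with $\lambda=0$. Equation \eqref{geo} is \eqref{weakform} for $W\in V\cap\Ker L$, where $B$ vanishes by Proposition~\ref{quadratic}(c). The required bounds come from \eqref{equality}. If $Y$ is the difference of two solutions of \eqref{geo}, then (T3), applied to $V\cap\Ker L\subset\Ker L$, gives $\frac12\|Y(t)\|^2+\nu\int_0^tD(Y)\,dt'=0$. This proves (i).

\subsection{Convergence in the energy norm}\label{strong}
Assume that $Z_\e^0\to\Phi^0$ strongly. By \eqref{energy}, \eqref{lsc} and \eqref{equality}, for almost all $t$,
\[
\limsup_{\e\to0}\|\Psi_\e(t)\|^2\le\|\Phi^0\|^2-2\nu\int_0^tD(\Phi)\,dt'=\|\Phi(t)\|^2 .
\]
So the convergence \eqref{pointwise} is strong. Dominated convergence gives $\Psi_\e\to\Phi$ in $L^2L^2$, and $\Phi_\e-\Psi_\e\to0$ in that space by \eqref{close}. This proves (iii).

\subsection{The estimate at small scales}\label{small}
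It remains to prove Proposition~\ref{smallscales}. We drop the indices $\e$ and $\delta$. Limits are taken as $\e\to0$ with $\delta$ fixed, and $C$ is independent of both parameters.

The velocity components are dealt with by \eqref{close} and the inequality $\|(1-J)f\|\le\delta\|\nabla f\|$. Since $0\le1-J\le1$ on $L^2$, it is therefore enough to show that
\begin{equation}\label{goal}
\iint\chi\eta\,(1-J)(\chi\eta)\,dx\,dt\le C\delta+o(1).
\end{equation}

$\bullet$ \emph{The renormalized depth.} Let
\[
b(\rho)=2\,\frac{\rho-1}{\rho+1},\qquad\zeta=\frac{b(\rho)}\e=\frac{2\eta}{1+\rho}\,.
\]
This choice is dictated by the formula $p=\frac12(1+\rho)\eta$. It gives
\begin{equation}\label{pzeta}
p\,\zeta=\eta^2,\qquad|\zeta|\le2|\eta|,\qquad|\zeta-\eta|\le\e\eta^2,\qquad|p-\eta|\le\e\eta^2 .
\end{equation}
The function $h=\chi b(\rho)=\e\chi\zeta$ is uniformly bounded, and is $O(\e)$ in $L^\infty L^2$. Hence $h\to0$ in $L^\infty L^q$ for $2\le q<\infty$, and $hu\to0$ in $L^2L^4$. The mass equation reads $\partial_t\rho+\nabla\cdot(\rho u)=0$, so by (T2)
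\[
\partial_th+\nabla\cdot(hu)=g,\qquad g=b(\rho)(\partial_t\chi+u\cdot\nabla\chi)+\chi\bigl(b(\rho)-\rho b'(\rho)\bigr)\nabla\cdot u .
\]
As $b(\rho)$ and $\rho b'(\rho)$ are bounded, $\|g\|_{L^2L^2}\le C$.

\smallskip
$\bullet$ \emph{The test function.} Let $A=-\delta^2\nabla J$. Then
\begin{equation}\label{A}
\nabla\cdot Af=(1-J)f,\qquad\|Af\|\le\delta\|f\| .
\end{equation}
We set $\varphi=\chi Ah$, so that
\[
\partial_t\varphi=\chi Ag+r,\qquad r=\partial_t\chi\,Ah-\chi A\nabla\cdot(hu).
\]
By (T1), $Ah$ and $\varphi$ tend to $0$ in $L^\infty W^{1,4}\subset L^\infty L^\infty$, and $r\to0$ in $L^2L^4$. Also $Ag$ is bounded in $L^2H^1\subset L^2L^4$, and $\nabla\cdot\varphi=\chi(1-J)h+\nabla\chi\cdot Ah$ is a bounded function.

On any compact set, $\rho$ is bounded in $L^\infty L^2$ and $u$ in $L^2L^8$. By H\"older's inequality, $m$ and $\eta u$ are bounded there in $L^2L^{4/3}$, while $m\otimes u$ and $\nabla u$ are bounded in $L^1L^{4/3}$, and $p$ is integrable. Each of these quantities is thus paired, in the momentum equation, with $\varphi$ or a derivative of $\varphi$ lying in the dual space. Space-time mollifications of $\varphi$ converge weakly-$*$ in those dual spaces, so $\varphi$ is an admissible test function. We obtain
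\begin{equation}\label{identity}
\begin{aligned}
\iint\chi p\,(1-J)(\chi\zeta)={}&\iint\bigl(\beta x_1\chi m^\perp-p\nabla\chi\bigr)\cdot A(\chi\zeta)-\iint\chi m\cdot Ag\\
&-\iint m\cdot r+\iint(\nu\nabla u-m\otimes u):\nabla\varphi .
\end{aligned}
\end{equation}

$\bullet$ \emph{The right-hand side.} The last two integrals tend to $0$, by the bounds just listed. In the first two we replace $m$ by $u$ and $p$ by $\eta$. The error is
\[
\iint\Bigl(\beta x_1\chi\,\eta u^\perp-\frac12\eta^2\nabla\chi\Bigr)\cdot Ah-\e\iint\chi\,\eta u\cdot Ag,
\]
which also tends to $0$. By \eqref{A}, what is left is at most
\[
C\delta\,\|(\eta,u)\|_{L^2L^2}\bigl(\|\zeta\|_{L^2L^2}+\|g\|_{L^2L^2}\bigr)\le C\delta .
\]

$\bullet$ \emph{The left-hand side.} Since $p\zeta=\eta^2$ and $J$ is symmetric, the left-hand side of \eqref{identity} equals
\[
\iint\chi\eta\,(1-J)(\chi\eta)-\iint\chi(p-\eta)\,J(\chi\zeta)-\iint\chi(\zeta-\eta)\,J(\chi\eta).
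\]
The operator $J$ maps $L^2$ into $H^2\subset L^\infty$. By \eqref{pzeta}, the last two integrals therefore tend to $0$.

This proves \eqref{goal}, hence Proposition~\ref{smallscales}, and the proof of Theorem~\ref{main} is complete. \hfill$\Box$

\begin{Rem}
For part (i) alone, Paragraph~\ref{small}, Theorem~\ref{unique} and Proposition~\ref{quadratic}(a), (b), (d) can be skipped. Indeed, if $W\in\Ker L$ then $\nabla\cdot W'=0$, and $\eta_\e^2$ disappears from \eqref{tested}. Only the velocity components of \eqref{Rstrong} are then needed, and they follow from the bound on $u_\e$ in $L^2H^1$.
\end{Rem}

\end{document}
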